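\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\sA}{\mathscr A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}

\title[Ultraspecial groups with small abelian subgroups]{Ultraspecial groups with small abelian subgroups from twisted alternating rank-distance codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every maximal abelian subgroup of an ultraspecial group of order $p^{3k}$, $k\geq 2$, has order at least $p^{k+2}$. Lewis asked whether all of them can have exactly this order. Using twisted alternating rank-distance codes, we show that they can for every prime $p$ whenever $k$ is odd or $k\in\{2,4\}$; even $k\geq 6$ remains open. For odd $k$ we decide which of our groups are isoclinic. For $k=3$ we prove that there are no other examples, so that the number of isoclinism classes is exactly $\lfloor p/2\rfloor$. We also solve the underlying Tur\'an-type problem for all parameters: for $k\geq 2$, there are $k$ alternating forms on $\fq^n$ with no common $3$-dimensional totally isotropic subspace if and only if $n\leq 2k$.
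\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $V$ be a vector space of dimension $n$ over the finite field $\fq$, and write $\sA_n(q)$ for the space of alternating bilinear forms on $V$. Given a subspace $\cC$ of $\sA_n(q)$, we call a subspace $U$ of $V$ \emph{isotropic} if every form in $\cC$ vanishes on $U\times U$. The largest dimension of an isotropic subspace is denoted by $\iota(\cC)$.

Suppose that $n=2k$. A subspace $\cC$ of $\sA_n(q)$ is a \emph{linear $n$-code} if all its nonzero members have rank $n$. The Chevalley--Warning theorem, applied to the Pfaffian, shows that $\dim\cC\leq k$, and we call $\cC$ \emph{maximum} if $\dim \cC=k$. For bounds on alternating codes of smaller minimum rank, see \cite{Cooperstein,Santonastaso}.

Over prime fields these codes have a group-theoretic meaning. A nonabelian finite $p$-group $G$ is \emph{semi-extraspecial} if $G/M$ is extraspecial for each maximal subgroup $M$ of $Z(G)$. Beisiegel \cite{Beisiegel} proved that in such a group $Z(G)=G'$, both $G'$ and $G/G'$ are elementary abelian, $|G:G'|=p^{2k}$ for some $k$, and $|G'|\leq p^k$. If $|G'|=p^k$, then $G$ is \emph{ultraspecial}. Isoclinism classes of ultraspecial groups of order $p^{3k}$ correspond to equivalence classes of maximum linear $2k$-codes over $\F_p$, and abelian subgroups containing $Z(G)$ correspond to isotropic subspaces; see Lemma \ref{lem:groups}. We refer to \cite{Lewis_survey,Verardi} for the general theory.

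For $k\geq 2$, the order of a maximal abelian subgroup of an ultraspecial group of order $p^{3k}$ lies between $p^{k+2}$ and $p^{2k}$. The upper value occurs in the Heisenberg group of any semifield of order $p^k$. Much less is known at the other end. Lewis \cite{Lewis_bound} raises the following question.

\medskip
\noindent\textbf{Question.} \emph{Is there an ultraspecial group of order $p^{3k}$ all of whose maximal abelian subgroups have order $p^{k+2}$?}
\medskip

For $k=2$ the two bounds coincide. For $k=3$, it is reported in \cite{Lewis_bound} that such groups exist when $p=3,5,7$. The same paper records the question whether such groups of a given order must be isoclinic, and suggests $(p-1)/2$ as the likely number of isoclinism classes for odd $p$. We know of no earlier answer for any $k\geq 4$.

In terms of codes, the question asks for a maximum linear $2k$-code with $\iota(\cC)=2$. Even without any condition on ranks, this is far beyond what generic forms achieve. Buhler, Gupta and Harris \cite{BGH} showed that, over an algebraically closed field of characteristic different from $2$, the least value of $\iota$ for $k\geq 2$ forms in dimension $n$ is $\lfloor(2n+k)/(k+2)\rfloor$. The counting arguments of \cite{BGH,Olshanskii} give essentially the same upper bound over finite fields. This bound is at most $2$ only for $n\leq k+2$, whereas we need $n=2k$. Finding the least value of $\iota$ over a given field is a Tur\'an-type problem for alternating maps; see \cite{Qiao}. Over finite fields, the threshold for isotropic planes is known \cite{Cooperstein,GowQuinlan}.

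Our starting point is the construction of maximum symmetric rank-distance codes by Tang and Zhou \cite{TangZhou}. They restrict one coefficient of a $q$-polynomial over $\F_{q^{2k}}$ to $\eta\F_{q^k}$ with $\eta$ a non-square, a twist which goes back to \cite{TrombettiZhou}. A vanishing minor would then force a non-square to be a square. We apply this twist to alternating forms and replace the quadratic character by one of order $q+1$. One value of this character is responsible for degenerate forms, another for large isotropic subspaces, and both can be avoided at once.

Let $\Tr$ be the trace from $\F_{q^n}$ to $\fq$.

\begin{theorem}\label{th:main}
Let $q$ be any prime power and let $n=2k$.
\begin{itemize}
\item[(a)] Let $k\geq 3$ be odd, let $0<s<n$ with $\gcd(s,n)=1$, and let $\eta\in\F_{q^n}^*$. Put $\chi(\eta)=\eta^{(q^n-1)/(q+1)}$. Then the space
\[
\cU_{n,s,\eta}=\left\{\Tr\left(\eta b\,(xy^{q^s}-x^{q^s}y)\right): b\in\F_{q^k}\right\}
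\]
of alternating forms on $\F_{q^n}$ is a maximum linear $n$-code with $\iota=2$ if and only if $\chi(\eta)\neq\pm1$.
\item[(b)] Maximum linear $n$-codes with $\iota=2$ also exist for $k=2$ and $k=4$.
\end{itemize}
\end{theorem}

Since $\chi$ takes $q+1$ values, a suitable $\eta$ always exists.

\begin{corollary}\label{cor:groups}
Let $p$ be any prime.
\begin{itemize}
\item[(a)] If $k\geq 3$ is odd or $k\in\{2,4\}$, then there is an ultraspecial group of order $p^{3k}$ all of whose maximal abelian subgroups have order $p^{k+2}$.
\item[(b)] If $k=ek_0$, where $k_0\geq3$ is odd or $k_0=4$, then there is an ultraspecial group of order $p^{3k}$ whose abelian subgroups have order at most $p^{k+2e}$. In particular, for every $k\geq 3$ some ultraspecial group of order $p^{3k}$ has no abelian subgroup of order $p^{2k}$.
\end{itemize}
\end{corollary}

We do not settle the Question for even $k\geq 6$. If degenerate forms are allowed, however, the answer is complete.

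\begin{theorem}\label{th:turan}
Let $q$ be any prime power and let $k\geq 2$. There is a subspace $\cC$ of $\sA_n(q)$ with $\dim\cC\leq k$ and $\iota(\cC)\leq 2$ if and only if $n\leq 2k$.
\end{theorem}

Some of our ingredients have appeared before. The computation of radicals in Section \ref{subsec:odd} is the standard one for Gold forms. Maps of the type in Lemma \ref{lem:key} arise from components of the APN functions in \cite{Carlet,ZhouPott}. For $q=2$, the groups given by Theorem \ref{th:main}(a) are isoclinic to Suzuki $2$-groups of Higman's type B \cite{Higman}. To our knowledge, the isotropic subspaces of these maps had not been determined.

Section \ref{sec:pre} collects the facts that we need about groups, Pfaffians and the character $\chi$. The three results above are proved in Section \ref{sec:proof}. In Section \ref{sec:equi} we determine the equivalences among the codes $\cU_{n,s,\eta}$, prove that there are no other examples for $k=3$, and count isoclinism classes. Section \ref{sec:conclu} states what remains open.

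\section{Preliminaries}\label{sec:pre}

For a linear map $g$ and a bilinear form $\omega$, write $g^*\omega$ for the form $\omega(gx,gy)$.

\begin{definition}
Let $\cC$ and $\cC'$ be spaces of alternating forms on $V$ and $V'$, respectively. They are \emph{equivalent} if $g^*\cC'=\cC$ for some $\fq$-linear bijection $g:V\to V'$.
\end{definition}

The following correspondence is standard; see \cite{Lewis_survey}. For an ultraspecial $p$-group $G$, let $\cC(G)$ be the space of forms $\lambda([x,y])$ on $G/G'$, where $\lambda$ runs through $\mathrm{Hom}(G',\F_p)$.

\begin{lemma}\label{lem:groups}
The map $G\mapsto\cC(G)$ induces a bijection between the isoclinism classes of ultraspecial groups of order $p^{3k}$ and the equivalence classes of maximum linear $2k$-codes in $\sA_{2k}(p)$. The largest order of an abelian subgroup of $G$ is $p^{k+\iota(\cC(G))}$. If $k\geq 2$, then every maximal abelian subgroup has order at least $p^{k+2}$.
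\end{lemma}
\begin{proof}
For $\lambda\neq0$, the group $G/\ker\lambda$ is extraspecial, which means that the form $\lambda([x,y])$ is nondegenerate. So $\cC(G)$ is a maximum linear $2k$-code. Conversely, let $\omega_1,\dots,\omega_k$ be a basis of such a code on $V$. Choose bilinear forms $\gamma_i$ with $\gamma_i(x,y)-\gamma_i(y,x)=\omega_i(x,y)$, and put $\gamma=(\gamma_1,\dots,\gamma_k)$. The product
\[
(x,z)(y,z')=(x+y,\;z+z'+\gamma(x,y))
\]
makes $V\times\F_p^k$ an ultraspecial group with commutator map $(\omega_1,\dots,\omega_k)$.

An isoclinism is a pair of isomorphisms, between the central quotients and between the derived subgroups, which is compatible with commutators. This is the same as an equivalence of the two codes.

A maximal abelian subgroup contains $Z(G)$, so it is the preimage of a maximal isotropic subspace. Finally, the vectors orthogonal to a given $x\neq0$ under all $k$ forms make up a subspace of dimension at least $k$. Hence $\langle x\rangle$ is not maximal isotropic when $k\geq 2$.
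\end{proof}

Recall that the Pfaffian of an alternating $2k\times2k$ matrix $A$ is a signed sum of products of entries, indexed by the perfect matchings of $2k$ points. It satisfies $\Pf(A)^2=\det A$ and $\Pf(P^TAP)=\det(P)\Pf(A)$ in every characteristic.

The next lemma is known \cite{Cooperstein,GowQuinlan}. We include its short proof.

\begin{lemma}\label{lem:planes}
If $m\geq 3$, then any $m-1$ alternating forms on $\fq^m$ have a common isotropic plane.
\end{lemma}
\begin{proof}
Let $A_1,\dots,A_{m-1}$ be the matrices of the forms, and let $A(x)$ be the $(m-1)\times m$ matrix with rows $x^TA_i$, where $x$ is a vector of indeterminates. Let $M(x)$ be the vector of signed maximal minors of $A(x)$. Both $x$ and $M(x)$ lie in the kernel of $A(x)$, and $M(x)=0$ unless $A(x)$ has rank $m-1$. Hence $x_iM_j=x_jM_i$ for all $i,j$. It follows that $M(x)=f(x)x$, where $f$ is zero or a homogeneous polynomial of degree $m-2\geq1$.

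By the Chevalley--Warning theorem, $f$ has a zero $v\neq 0$ in $\fq^m$. The kernel of $A(v)$ then contains a vector $w$ independent of $v$, and $\langle v,w\rangle$ is isotropic.
\end{proof}

From now on we write
\[
K=\F_{q^k},\qquad L=\F_{q^{2k}},\qquad Q=q^k.
\]

\begin{lemma}\label{lem:chi}
Let $k$ be odd and let $\gcd(s,2k)=1$. The homomorphism $\chi$ maps $L^*$ onto the subgroup of order $q+1$ of $\F_{q^2}^*$, and it has the following properties.
\begin{itemize}
\item[(a)] The kernel of $\chi$ is $\{x^{q^s+1}:x\in L^*\}$, and it contains $K^*$.
\item[(b)] If $z\neq0$ and $\Tr_{L/K}(z)=0$, then $\chi(z)=-1$.
\item[(c)] We have $\chi(z^q)=\chi(z)^{-1}$. Moreover, $\chi(z)\in K$ only if $\chi(z)=\pm1$.
\end{itemize}
\end{lemma}
\begin{proof}
The integer $\gcd(q^s+1,q^{2k}-1)$ divides $\gcd(q^{2s}-1,q^{2k}-1)=q^2-1$. Since $s$ is odd, $q^s\equiv q\pmod{q^2-1}$, so this integer equals $q+1$. This gives the kernel.

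Since $k$ is odd, $(Q+1)/(q+1)$ is an odd integer, and
\begin{equation}\label{eq:chi}
\chi(z)=\left(z^{Q-1}\right)^{(Q+1)/(q+1)}.
\end{equation}
We have $z^{Q-1}=1$ for $z\in K^*$, and $z^{Q-1}=-1$ in the situation of (b). This completes (a) and proves (b). Part (c) follows from $\chi(z)^{q+1}=1$ and $K\cap\F_{q^2}=\fq$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

The argument for Theorem \ref{th:main} has three steps.
\begin{itemize}
\item\textbf{Step 1.} We show that antisymmetrizing an anisotropic sesquilinear form on $K^2$ gives an alternating map with no isotropic subspace of dimension $3$; see Lemma \ref{lem:key}.
\item\textbf{Step 2.} For odd $k$, we use $\chi$ to decide when the form behind $\cU_{n,s,\eta}$ is anisotropic, and when all nonzero codewords are nondegenerate.
\item\textbf{Step 3.} For $k=4$, we place the twist in a different position and argue with a symplectic form over $\F_{q^2}$.
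\end{itemize}
By the argument at the end of the proof of Lemma \ref{lem:groups}, a $k$-dimensional subspace of $\sA_{2k}(q)$ has $\iota\geq2$ when $k\geq 2$. So only the upper bound on $\iota$ has to be proved.

Let $\sigma$ generate $\Gal(K/\fq)$. A biadditive map $h$ from pairs of vectors of a $K$-space to $K$ is \emph{$\sigma$-sesquilinear} if $h(\kappa x,\mu y)=\kappa\mu^\sigma h(x,y)$ for all $\kappa,\mu\in K$. It is \emph{anisotropic} if $h(x,x)\neq0$ for all $x\neq0$. For $\beta(x,y)=h(x,y)-h(y,x)$ we have
\begin{equation}\label{eq:line}
\beta(\kappa x,\mu x)=(\kappa\mu^\sigma-\kappa^\sigma\mu)\,h(x,x).
\end{equation}

\begin{lemma}\label{lem:key}
Let $h$ be an anisotropic $\sigma$-sesquilinear form on a $2$-dimensional $K$-space $V$, and let $\beta(x,y)=h(x,y)-h(y,x)$. If $U$ is an $\fq$-subspace of $V$ with $\beta(U,U)=0$, then $\dim_{\fq}U\leq2$.
\end{lemma}
\begin{proof}
By \eqref{eq:line}, if $x\neq0$ and $\kappa x$ both lie in $U$, then $\kappa\in\fq$. So we may assume that $U$ contains a $K$-basis $x,y$ of $V$. The Gram matrix $G$ of $h$ in this basis is symmetric because $\beta(x,y)=0$. It is invertible because $h$ is anisotropic.

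Let $z=ax+by\in U$ with $a,b\in K$. For $u\in\{x,y\}$, the symmetry of $G$ gives
\[
0=\beta(z,u)=(a-a^\sigma)h(x,u)+(b-b^\sigma)h(y,u).
\]
Thus $(a-a^\sigma,\,b-b^\sigma)\,G=0$, and therefore $a,b\in\fq$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main} for odd $k$}\label{subsec:odd}
\begin{proof}
Let $\sigma$ be the automorphism $x\mapsto x^{q^s}$ of $L$. It generates $\Gal(L/\fq)$, and its restriction generates $\Gal(K/\fq)$. Define
\begin{equation}\label{eq:beta}
h(x,y)=\Tr_{L/K}(\eta xy^\sigma),\qquad \beta_{s,\eta}(x,y)=h(x,y)-h(y,x).
\end{equation}
Then $h$ is $\sigma$-sesquilinear on the $2$-dimensional $K$-space $L$. The members of $\cU_{n,s,\eta}$ are the forms $\Tr_{K/\fq}(b\beta_{s,\eta})$ with $b\in K$. Hence $U$ is isotropic if and only if $\beta_{s,\eta}(U,U)=0$.

We first determine the ranks. For $c\in L^*$ we have
\[
\Tr\left(c(xy^\sigma-x^\sigma y)\right)=\Tr\left(y\left((cx)^{\sigma^{-1}}-cx^\sigma\right)\right).
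\]
So $x\neq0$ lies in the radical of this form if and only if $cx=c^\sigma x^{\sigma^2}$. After multiplying by $x^\sigma$, this says that $cx^{1+\sigma}$ is fixed by $\sigma$, that is, $cx^{1+\sigma}\in\fq^*$. By Lemma \ref{lem:chi}(a), such an $x$ exists if and only if $\chi(c)=1$. Since $\chi(\eta b)=\chi(\eta)$ for $b\in K^*$, the space $\cU_{n,s,\eta}$ is a maximum linear $n$-code if and only if $\chi(\eta)\neq1$.

Now we turn to isotropic subspaces. If $h(x,x)=0$ for some $x\neq0$, then Lemma \ref{lem:chi} gives $\chi(\eta)=\chi(\eta x^{1+\sigma})=-1$. So if $\chi(\eta)\neq-1$, then $h$ is anisotropic and Lemma \ref{lem:key} yields $\iota\leq2$.

Suppose instead that $\chi(\eta)=-1$, and choose $z\neq0$ with $\Tr_{L/K}(z)=0$. Then $\chi(z/\eta)=1$, so $z=\eta x^{1+\sigma}$ for some $x\neq0$, and $h(x,x)=0$. By \eqref{eq:line}, the subspace $Kx$ is isotropic, and its dimension is $k\geq3$.
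\end{proof}

\subsection{Proof of Theorem \ref{th:main} for $k=2$ and $k=4$}\label{subsec:four}
\begin{proof}
Let $E=\F_{q^2}$, and write $\bar a=a^q$ for $a\in E$. For $k=2$, take the forms $\Tr_{E/\fq}(b\det(x,y))$ on $E^2$, where $b\in E$. For $b\neq0$ they are nondegenerate, and a nondegenerate form in dimension $4$ has no isotropic subspace of dimension $3$.

Now let $k=4$. At most two of the $q^2+1$ elements of $\F_{q^4}$ with norm $1$ over $E$ lie in $E$. So there is a matrix $N\in E^{2\times2}$ with $\det N=1$ whose characteristic polynomial is irreducible over $E$. In particular, $E[N]$ is a field.

Let $\mathcal B$ be the $\fq$-span of $I$ and $N$. The determinant induces a map from the $q+1$ one-dimensional subspaces of $\mathcal B$ to the group $E^*/\fq^*$, which has order $q+1$. Since $\det I=\det N$, this map is not injective, and hence not surjective. We can therefore choose the twist $\eta\in E^*$ such that
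\begin{equation}\label{eq:eta4}
\det B\notin\eta\fq\qquad\text{for all nonzero }B\in\mathcal B.
\end{equation}

Let $V=E^2\oplus E^2$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For $a\in E$ and $B\in\mathcal B$, and for $v=(x,y)$ and $v'=(x',y')$ in $V$, define
\[
\omega_{a,B}(v,v')=\Tr_{E/\fq}\left(a\,x^TJx'+\bar a\eta\,y^TJy'+x^TBy'-x'^TBy\right).
\]
The expression inside the trace is an alternating $E$-bilinear form with Pfaffian $a\bar a\eta-\det B$. By \eqref{eq:eta4}, this Pfaffian is nonzero unless $a=0$ and $B=0$. Hence the forms $\omega_{a,B}$ make up a maximum linear $8$-code.

Suppose that $U$ is an isotropic subspace of dimension $3$. Give $V$ a second $E$-space structure by $\kappa*(x,y)=(\kappa x,\bar\kappa y)$, and put
\[
\varphi(v,v')=x^TJx'+\overline{\eta\,y^TJy'},\qquad
\psi_B(v,v')=\overline{x^TBy'}-x'^TBy.
\]
With respect to $*$, the form $\varphi$ is bilinear, alternating and nondegenerate, while $\psi_B$ is conjugate-linear in $v$ and linear in $v'$. Moreover,
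\[
\omega_{a,0}=\Tr_{E/\fq}(a\varphi),\qquad \omega_{0,B}=\Tr_{E/\fq}(\psi_B).
\]

It follows that $\varphi$ vanishes on the $*$-span $\Lambda$ of $U$. Hence $\dim_E\Lambda=2$, and $U$ is an $\fq$-hyperplane of $\Lambda$. For $\theta\in E\setminus\fq$, the hyperplanes $U$ and $\theta*U$ of $\Lambda$ meet nontrivially. So there is a vector $v=(x,y)\neq0$ with $E*v\subseteq U$.

For $u\in U$ and $\kappa\in E$ we have $\Tr_{E/\fq}(\bar\kappa\,\psi_B(v,u))=\omega_{0,B}(\kappa*v,u)=0$, so $\psi_B(v,u)=0$. Thus the three $*$-linear functionals $\varphi(v,\cdot)$, $\psi_I(v,\cdot)$ and $\psi_N(v,\cdot)$ vanish on $\Lambda$, which has codimension $2$. They therefore satisfy a relation
\[
a\,\varphi(v,\cdot)+z_1\psi_I(v,\cdot)+z_2\psi_N(v,\cdot)=0,\qquad (a,z_1,z_2)\in E^3\setminus\{0\}.
\]
Put $Z=z_1I+z_2N$ and $Z'=\bar z_1I+\bar z_2N$. Evaluating the relation on the vectors $(x',0)$ and $(0,y')$ gives
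\begin{equation}\label{eq:system}
Zy=-aJx,\qquad Z'^Tx=\bar a\eta Jy.
\end{equation}

\medskip
\noindent\textbf{Case 1:} $a=0$ or $Z=0$. If $a=0$, then $Z$ and $Z'$ are nonzero elements of the field $E[N]$, so they are invertible. If $Z=0$, then $Z'=0$ and $a\neq0$. Either way, \eqref{eq:system} gives $v=0$, a contradiction.

\medskip
\noindent\textbf{Case 2:} $a\neq0$ and $Z\neq0$. Then $x=a^{-1}JZy$, so $y\neq0$. Using $Z'^TJ=J\,\adj(Z')$ in the second equation of \eqref{eq:system}, we obtain $\adj(Z')Zy=a\bar a\eta\,y$. Thus $\adj(Z')Z-a\bar a\eta I$ is a singular element of the field $E[N]$, and hence
\begin{equation}\label{eq:scalar}
\adj(Z')Z=a\bar a\eta I.
\end{equation}
Multiplying by $Z'$ shows that $(z_1,z_2)$ is proportional to $(\bar z_1,\bar z_2)$. So $Z=\gamma B$ and $Z'=\bar\gamma B$ for some $\gamma\in E^*$ and some nonzero $B\in\mathcal B$. Now \eqref{eq:scalar} reads $\gamma\bar\gamma\det B=a\bar a\eta$, which contradicts \eqref{eq:eta4}.
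\end{proof}

\subsection{Proof of Corollary \ref{cor:groups}}
\begin{proof}
Part (a) follows from Lemma \ref{lem:groups} and Theorem \ref{th:main} with $q=p$.

For (b), put $q=p^e$ and let $\cC$ be a maximum linear $2k_0$-code over $\fq$ with $\iota(\cC)=2$. The forms $\Tr_{\fq/\F_p}(\omega)$ with $\omega\in\cC$ make up a maximum linear $2k$-code over $\F_p$. If an $\F_p$-subspace is isotropic for this code, then its $\fq$-span is isotropic for $\cC$, so its dimension over $\F_p$ is at most $2e$. Now apply Lemma \ref{lem:groups}. Every $k\geq3$ is divisible by $4$ or by an odd prime, and then $2e\leq 2k/3<k$.
\end{proof}

\subsection{Proof of Theorem \ref{th:turan}}
\begin{proof}
The map $z\mapsto z^{q+1}+z$ on $K$ vanishes at both $0$ and $-1$, so it is not surjective. Choose $b\in K$ such that $z^{q+1}+z+b$ has no root in $K$. Then
\[
h\left((x_1,x_2),(y_1,y_2)\right)=x_1y_1^q+x_1y_2^q+bx_2y_2^q
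\]
is an anisotropic sesquilinear form on $K^2$. By Lemma \ref{lem:key}, the forms $\Tr_{K/\fq}(c\beta)$ with $c\in K$ make up a space of dimension at most $k$ with $\iota\leq2$. Restricting them to a subspace gives an example for each $n\leq2k$.

Conversely, let $\omega_1,\dots,\omega_k$ be alternating forms in dimension $n>2k$. After restriction we may assume that $n=2k+1$. Then $\omega_1$ has a nonzero vector $x$ in its radical. The space $W$ of vectors orthogonal to $x$ under all the forms is defined by $k-1$ equations, so $\dim W\geq k+2$. The $k$ forms descend to $W/\langle x\rangle$, which has dimension at least $k+1\geq3$. Lemma \ref{lem:planes} gives an isotropic plane in this quotient, and its preimage is an isotropic subspace of dimension $3$.
\end{proof}

\section{Equivalence}\label{sec:equi}

We first compare the codes in Theorem \ref{th:main}(a) with each other. We then show that, for $k=3$, they are the only maximum linear codes with $\iota=2$.

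\begin{theorem}\label{th:equi}
Let $k\geq3$ be odd and let $n=2k$. Suppose that $s$ and $s'$ are coprime to $n$, and that $\chi(\eta)$ and $\chi(\eta')$ are different from $\pm1$. Then $\cU_{n,s,\eta}$ and $\cU_{n,s',\eta'}$ are equivalent if and only if
\[
s'\equiv\pm s\pmod n\qquad\text{and}\qquad \chi(\eta')=\chi(\eta)^{\pm1},
\]
where the two signs are independent.
\end{theorem}
\begin{proof}
The substitution $x\mapsto ax$ replaces $\eta$ by $\eta a^{q^s+1}$, and the substitution $x\mapsto x^{q^{-1}}$ replaces $\eta$ by $\eta^q$. Applying $x\mapsto x^{q^s}$ inside the trace shows that
\begin{equation}\label{eq:minus}
\cU_{n,n-s,\eta}=\cU_{n,s,\eta^{q^s}}.
\end{equation}
By Lemma \ref{lem:chi}, the conditions are therefore sufficient.

Conversely, suppose that $g^*\cU_{n,s',\eta'}=\cU_{n,s,\eta}$. Write $\beta=\beta_{s,\eta}$ and $\beta'=\beta_{s',\eta'}$, as in \eqref{eq:beta}. We extend scalars to $L$. The maps $X_i(x)=x^{q^i}$, with $i$ taken modulo $2k$, form a basis of the dual space of $L\otimes_{\fq}L$. The extension of $\cU_{n,s,\eta}$ is spanned by the forms
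\[
B_i=\beta^{q^i}=\eta^{q^i}X_i\wedge X_{i+s}+\eta^{q^{i+k}}X_{i+k}\wedge X_{i+k+s},
\]
with $i$ taken modulo $k$. Define $B'_i$ from $\beta'$ in the same way.

\medskip
\noindent\textbf{Step 1.} The pairs $\{i,i+s\}$ are the edges of a cycle of length $2k$. This cycle has two perfect matchings, given by the even and by the odd values of $i$. Since $k$ is odd, each matching uses every residue $i$ modulo $k$ exactly once. Hence
\[
\Pf\left(\textstyle\sum_i c_iB_i\right)=C\,c_0c_1\cdots c_{k-1}
\]
for a constant $C$, and $C\neq0$ by Theorem \ref{th:main}. The same holds for the $B'_i$.

By unique factorization, $g^*$ maps coordinate hyperplanes to coordinate hyperplanes, and therefore coordinate axes to coordinate axes. So $g^*B'_0=cB_j$ for some $j$ and some $c\in L^*$. We have $\beta(x,y)^{q^j}=\beta_{s,\eta^{q^j}}(x^{q^j},y^{q^j})$, and replacing $\eta$ by $\eta^{q^j}$ does not affect the conclusion. After composing $g$ with a power of the Frobenius map, we may thus assume that
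\begin{equation}\label{eq:equiv}
\beta'(gx,gy)=c\,\beta(x,y)\qquad\text{for all }x,y\in L.
\end{equation}
Here $c\in K^*$, because $\beta$ and $\beta'$ take values in $K$. Raising \eqref{eq:equiv} to the power $q^i$ gives $g^*B'_i=c^{q^i}B_i$ for all $i$.

\medskip
\noindent\textbf{Step 2.} Put $P_i=\langle X_i,X_{i+k}\rangle$, with $i$ taken modulo $k$. The annihilator of the radical of $B_i$ is $S_i=P_i\oplus P_{i+s}$, and $g^*$ maps the corresponding space $S'_i$ onto $S_i$. Now $S_0\cap S_i\neq0$ exactly when $i\equiv0,\pm s\pmod k$. Hence $s'\equiv\pm s\pmod k$. Since $s$ and $s'$ are odd, this congruence holds modulo $2k$.

By \eqref{eq:minus}, we may assume from the outset that $s'=s$. Then $P_0=S_0\cap S_{-s}$ is preserved by $g^*$, which means that
\[
g(x)=ax+a'x^Q\qquad\text{for some }a,a'\in L.
\]

\medskip
\noindent\textbf{Step 3.} Write $r=q^s$. Comparing the coefficients of $X_0\wedge X_{k+s}$ and of $X_0\wedge X_s$ in \eqref{eq:equiv}, we get
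\begin{align}
\eta'a\,a'^{\,r}+\eta'^{\,Q}a'^{\,Q}a^{rQ}&=0,\label{eq:c1}\\
\eta'a^{1+r}+\eta'^{\,Q}a'^{\,Q(1+r)}&=c\eta.\label{eq:c2}
\end{align}
Suppose that $aa'\neq0$, and put $u=a^Q/a'$. Then \eqref{eq:c1} becomes $\eta'^{\,Q-1}=-u^{Q-r}$. Since $k$ and $s$ are odd, $q+1$ divides $Q-r$. So \eqref{eq:chi} gives
\[
\chi(\eta')=-\left(u^{Q+1}\right)^{(Q-r)/(q+1)}\in K.
\]
By Lemma \ref{lem:chi}(c), this contradicts $\chi(\eta')\neq\pm1$.

Hence $aa'=0$. Applying $\chi$ to \eqref{eq:c2}, we obtain $\chi(\eta')=\chi(\eta)$ if $a'=0$, and $\chi(\eta')=\chi(\eta)^{-1}$ if $a=0$.
\end{proof}

For the classification we need a normal form for anisotropic forms.

\begin{lemma}\label{lem:normal}
Let $k$ be odd, and let $h$ be an anisotropic $\sigma$-sesquilinear form on a $2$-dimensional $K$-space $V$, where $\sigma$ is the map $x\mapsto x^q$. Then $V$ can be identified with $L$ in such a way that $h(x,y)=\Tr_{L/K}(\eta xy^q)$ for some $\eta\in L^*$.
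\end{lemma}
\begin{proof}
Fix a nonzero alternating $K$-bilinear form $\delta$ on $V$, and write $h(x,y)=\delta(x,Ty)$ with $T$ a $\sigma$-semilinear map. Since $h$ is anisotropic, $T$ is bijective and has no invariant $K$-line. The map $F=T^k$ is $K$-linear and commutes with $T$, so its characteristic polynomial has coefficients in $\fq$.

Suppose that $F$ has an eigenvalue $\lambda\in\fq$. The eigenspace is $T$-invariant, so $F=\lambda I$. If $c\in K$ has norm $\lambda^{-1}$ over $\fq$, then $(cT)^k=I$. By Galois descent, $cT$ fixes a nonzero vector, and this vector spans a $T$-invariant line. This is a contradiction.

So the characteristic polynomial of $F$ is irreducible over $\fq$. It remains irreducible over $K$ because $k$ is odd. We may therefore identify $V$ with $L$ so that $F$ is multiplication by an element of $\F_{q^2}\setminus\fq$. Then $T$ is $\sigma$-semilinear over $K$ and linear over $\F_{q^2}$, which gives $Ty=ay^{q^{k+1}}$ for some $a\in L^*$. Finally, $\delta(x,y)=\Tr_{L/K}(\varepsilon xy^Q)$ for some $\varepsilon\neq 0$ with $\Tr_{L/K}(\varepsilon)=0$. The claim follows with $\eta=\varepsilon a^Q$.
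\end{proof}

\begin{theorem}\label{th:three}
Every maximum linear $6$-code $\cC$ in $\sA_6(q)$ with $\iota(\cC)=2$ is equivalent to $\cU_{6,1,\eta}$ for some $\eta$ with $\chi(\eta)\neq\pm1$.
\end{theorem}
\begin{proof}
Here $K=\F_{q^3}$.

\medskip
\noindent\textbf{Step 1.} The Pfaffian is a cubic form on $\cC$ with no nontrivial zero. An absolutely irreducible plane cubic over $\fq$ has a rational point: this follows from the Hasse bound if it is smooth, and otherwise its unique singular point is rational. So the Pfaffian has a linear factor over the algebraic closure. No linear factor is defined over $\fq$, so the Pfaffian is a constant times the product of three conjugate linear forms defined over $K$. One of these forms identifies $\cC$ with $K$. Under this identification,
\[
\cC=\{\Tr_{K/\fq}(c\beta):c\in K\}
\]
for an alternating $\fq$-bilinear map $\beta:V\times V\to K$.

Let $\pi$ be the map on $V_K=V\otimes_{\fq} K$ induced by the $q$-th power map of $K$. Let $\beta_i$ be the $K$-bilinear extension of $\beta^{q^i}$ to $V_K$, with $i$ taken modulo $3$. Then
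\begin{equation}\label{eq:pf3}
\Pf(c_0\beta_0+c_1\beta_1+c_2\beta_2)=C\,c_0c_1c_2
\end{equation}
as polynomials, with $C\neq0$.

\medskip
\noindent\textbf{Step 2.} By \eqref{eq:pf3}, the form $\beta_0$ has rank $2$ or $4$. If the rank were $2$, we would have $\beta=\ell\wedge\ell'$ for $\fq$-linear maps $\ell,\ell':V\to K$. Then $\ker\ell$ would be isotropic of dimension at least $3$. So the radical $R_i$ of $\beta_i$ has dimension $2$, and $\pi R_i=R_{i+1}$.

Let $r,r'$ be a basis of $R_i$, and let $j\neq i$. The coefficient of $t$ in $\Pf(\beta_i+t\beta_j)$ is a nonzero multiple of $\beta_j(r,r')$, and it vanishes by \eqref{eq:pf3}. Hence each $R_i$ is isotropic for all three forms $\beta_j$.

\medskip
\noindent\textbf{Step 3.} We show that $V_K=R_0\oplus R_1\oplus R_2$. The space $R_0\cap R_1\cap R_2$ lies in the radical of every form in $\cC$, so it is zero.

Suppose that $0\neq r\in R_0\cap R_1$. Then $\pi r\in R_1\cap R_2$ and $\pi^2r\in R_2\cap R_0$. The vectors $\pi r$ and $\pi^2r$ are independent, since otherwise they would lie in all three $R_i$. For the same reason $r\notin R_2$. So $r,\pi r,\pi^2r$ span a $\pi$-invariant space of dimension $3$. Any two of them lie in a common $R_i$, so this space is isotropic for all $\beta_j$. It descends to an isotropic subspace of $V$ of dimension $3$, a contradiction. Hence $R_0\cap R_1=0$, and by applying $\pi$ we see that the $R_i$ meet pairwise trivially.

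Let $d$ be the dimension of the space of triples $(r_0,r_1,r_2)$ with $r_i\in R_i$ and $r_0+r_1+r_2=0$. Then $Y=R_0+R_1+R_2$ has dimension $6-d$. Each projection is injective on this space of triples, so their entries span a space $P$ of dimension at least $2d$.

For such a triple, $r_0$ is $\beta_0$-orthogonal to $Y$. So is $r_1$: it is orthogonal to $R_0$ and $R_1$, and it is orthogonal to $R_2$ because $r_1=-r_0-r_2$. Thus $\beta_0(P,Y)=0$, and by symmetry $\beta_j(P,Y)=0$ for all $j$. Since $\cC$ contains a nondegenerate form, $2d+(6-d)\leq6$. Therefore $d=0$.

\medskip
\noindent\textbf{Step 4.} By Step 3, the map $u\mapsto\pi^{-1}u+u+\pi u$ is an $\fq$-linear bijection from $R_1$ to $V$. Under this bijection, $\beta$ becomes
\[
\beta_0(u+\pi u,\;u'+\pi u')=h(u,u')-h(u',u),\qquad\text{where }h(u,u')=\beta_0(u,\pi u').
\]
The form $h$ is sesquilinear on the $2$-dimensional $K$-space $R_1$. If $h(u,u)=0$ for some $u\neq0$, then $Ku$ would be isotropic of dimension $3$ by \eqref{eq:line}. So $h$ is anisotropic. By Lemma \ref{lem:normal}, the code $\cC$ is equivalent to some $\cU_{6,1,\eta}$, and Theorem \ref{th:main} gives $\chi(\eta)\neq\pm1$.
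\end{proof}

Let $\phi$ denote Euler's function.

\begin{corollary}\label{cor:count}
Let $p$ be a prime and let $k\geq3$ be odd. The ultraspecial groups of order $p^{3k}$ all of whose maximal abelian subgroups have order $p^{k+2}$ fall into at least $\frac{\phi(k)}{2}\lfloor p/2\rfloor$ isoclinism classes. For $k=3$, the number of classes is exactly $\lfloor p/2\rfloor$.
\end{corollary}
\begin{proof}
There are $\phi(2k)/2=\phi(k)/2$ pairs $\{s,-s\}$ of units modulo $2k$. In a cyclic group of order $p+1$, there are $\lfloor p/2\rfloor$ pairs $\{\zeta,\zeta^{-1}\}$ with $\zeta^2\neq1$. The result follows from Lemma \ref{lem:groups} and Theorems \ref{th:main}, \ref{th:equi} and \ref{th:three}.
\end{proof}

For order $p^9$ and odd $p$, this confirms the value $(p-1)/2$ suggested in \cite{Lewis_bound}. It also shows that, for odd $k\geq 3$, the groups in question are not all isoclinic as soon as $p\geq5$ or $k\geq5$.

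\section{Conclusive remarks}\label{sec:conclu}

We have answered Lewis's question affirmatively for all primes when $k$ is odd or $k\in\{2,4\}$, and classified the examples of order $p^9$ up to isoclinism. For even $k\geq6$ we have only the weaker bound in Corollary \ref{cor:groups}(b), which is $p^{k+4}$ when $k\equiv2\pmod4$.

Neither construction extends directly to these values of $k$. The proof for odd $k$ uses the fact that $\F_{q^k}^*$ consists of $(q+1)$-th powers in $\F_{q^{2k}}$, which fails for even $k$. The proof for $k=4$ uses the fact that a single symplectic form in dimension $4$ already excludes isotropic subspaces of dimension $3$. Theorem \ref{th:turan} shows that any obstruction for even $k$ must come from the requirement that all nonzero forms be nondegenerate.

For $r=2$ and $r=3$, we now know that $k\geq2$ alternating forms on $\fq^n$ can avoid a common isotropic subspace of dimension $r$ exactly when $n\leq(r-1)k$. We do not know whether the threshold stays close to $(r-1)k$ for $r\geq 4$.

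\end{document}
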